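# A short proof of Şuvaina's theorem on Einstein 4-manifolds with finite cyclic fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Şuvaina proved that, for every finite cyclic fundamental group, there are Einstein 4-manifolds homeomorphic to infinitely many manifolds that admit no Einstein metric and have standard universal cover. We give a short proof in which all the building blocks come from one construction, a smooth hypersurface in $Y\times\mathbb P^1$. The proof uses no geography theorem and treats all orders of the group at once.

## 1. The theorem and what is new

Four-manifolds are smooth, closed, connected and oriented. Write $P=\mathbb{CP}^2$ and $Q=\overline{\mathbb{CP}}{}^2$, and write $aX$ for the connected sum of $a$ copies of $X$. A tilde denotes the universal cover.

**Theorem** (Şuvaina [S, Theorem 1]). *For every $d\ge2$ there are 4-manifolds $Z_i$ and $M_{i,j}$ ($i,j\in\mathbb N$) with fundamental group $\mathbb Z/d$, with the $Z_i$ pairwise non-homeomorphic, such that:*

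1. *For fixed $i$, the manifolds $Z_i,M_{i,1},M_{i,2},\dots$ are homeomorphic and pairwise non-diffeomorphic.*
2. *$Z_i$ admits an Einstein metric, and no $M_{i,j}$ does.*
3. *$\widetilde M_{i,j}$ is diffeomorphic to $aP\#bQ$, where $a=b^+(\widetilde Z_i)$ and $b=b^-(\widetilde Z_i)$.*
4. *$\widetilde Z_i$ and $\widetilde M_{i,j}$ are not diffeomorphic, but $\widetilde Z_i\#P$ and $\widetilde M_{i,j}\#P$ are.*

Call a simply connected 4-manifold $X$ *almost completely decomposable* (ACD) if $X\#P$ is diffeomorphic to a connected sum of copies of $P$ and $Q$.

**Previous work.** The simply connected precursors of the theorem are due to Kotschick [K] and Braungardt–Kotschick [BK]. The only proof of the theorem that I know is the original one, which has two substantial parts.

- The $Z_i$ are quotients of bi-cyclic branched covers. Odd and even $d$ need different constructions, and the even case compares smoothings and resolutions of $A_{d-1}$ singularities. A double induction shows that the covers are ACD.
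- The $M_{i,j}$ are built from the geography theorem of [BK]. It realizes every lattice point in a large region of the plane by infinitely many ACD symplectic manifolds.

**What is new.** We replace both parts by one lemma and one congruence. The lemma gives Einstein surfaces with $c_1^2/\chi_h\to4$. It also gives simply connected ACD surfaces with $c_1^2/\chi_h$ tending to a limit above $6$, each containing a torus for knot surgery. The congruence makes the values of $\chi_h$ in the two families agree exactly, which is why no geography theorem is needed.

We keep Şuvaina's final step, a connected sum with copies of $Q$ and a rational homology sphere (compare [KMT, U]). The free quotient in Step 1 is of Godeaux–Serre type. The torus in the lemma is a rim torus in the sense of Fintushel–Stern, and the idea of modifying ACD surfaces along tori appears in [BK]. No result proved in [S] or [BK] is used.

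## 2. Standard tools

Let $e$ be the Euler characteristic and $\tau$ the signature. Put $c=2e+3\tau$ and $\chi_h=(e+\tau)/4$, so that $c=K^2$ for a complex surface.

Tools (A)–(E) are also used in the original proof. Only (F) is additional.

**(A)** (Aubin [A], Yau [Y].) A compact complex surface with ample canonical bundle admits an Einstein metric.

**(B)** (Hambleton–Kreck [HK, Theorem C].) Two 4-manifolds with the same finite cyclic fundamental group, isometric intersection forms and non-spin universal covers are homeomorphic.

**(C)** (Seiberg–Witten invariants, for $b^+>1$ [W].) There are only finitely many *basic classes*, meaning spin$^c$ structures with nonzero invariant. There are none if the manifold has a metric of positive scalar curvature. For a surface with ample canonical bundle they are $\pm K$, with invariants $\pm1$.

If $N$ is the connected sum of a rational homology sphere and $k\geq0$ copies of $Q$, then each basic class of $X$ extends to a basic class of $X\#N$ ([KMT]; see also [Fr]).

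**(D)** (LeBrun [L, Theorem 3.3].) If $X$ has a basic class and $c(X)>0$, then $X\#kQ$ admits no Einstein metric for $k\ge c(X)/3$.

**(E)** (Mandelbaum–Moishezon [MM, 3.4].) Let $V,X_1,X_2$ be simply connected smooth closed complex surfaces meeting with normal crossings in a compact complex threefold, with $V$ linearly equivalent to $X_1+X_2$. Suppose that $X_1\cap X_2$ is a connected curve of genus $g$ meeting $V$ in $\nu>0$ points. Then
$$V\#P\cong X_1\#X_2\#2gP\#(2g+\nu-1)Q .$$

**(F)** (Knot surgery.) Let $X$ be simply connected with $b^+>1$. Let $T\subset X$ be a homologically essential torus of square zero with simply connected complement. Knot surgery along $T$ with a knot $\kappa$ gives a manifold $X_\kappa$ homeomorphic to $X$. In the group ring of $H_2(X)$,
$$\mathcal{SW}_{X_\kappa}=\mathcal{SW}_X\cdot\Delta_\kappa(t_T^2),$$
where $\Delta_\kappa$ is the symmetrized Alexander polynomial and $t_T$ corresponds to $[T]$ (Fintushel–Stern [FS1], [FS2, Lecture 3]). Moreover
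$$X_\kappa\#(S^2\times S^2)\cong X\#(S^2\times S^2)$$
(Baykur [B, Theorem 1], extending results of Auckly and Akbulut).

## 3. Hypersurfaces in $Y\times\mathbb P^1$

Let $Y$ be a simply connected smooth projective surface. Let $L$ be a very ample line bundle whose smooth curves have genus $g\ge1$, so that $2g-2=L\cdot(L+K_Y)$.

For $r\ge1$, let $V_r=V_r(Y,L)\subset Y\times\mathbb P^1$ be any smooth member of $|L\boxtimes\mathcal O(r)|$. All smooth members are diffeomorphic. By the Lefschetz hyperplane theorem, $V_r$ is simply connected and
$$H^2(Y\times\mathbb P^1;\mathbb Z/2)\to H^2(V_r;\mathbb Z/2)\quad\text{is injective.}\tag{1}$$
By adjunction, $K_{V_r}$ is the restriction of $(K_Y+L)\boxtimes\mathcal O(r-2)$.

**Lemma.**

(a) *We have $\chi_h(V_r)=r\chi_h(Y)+(r-1)(g-1)$ and $c(V_r)=r\,(c(Y)-L^2)+8(r-1)(g-1)$.*

(b) *If $r\ge2$, then $V_r$ contains a homologically essential torus of square zero with simply connected complement.*

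(c) *If $Y$ is ACD, then so is $V_r$.*

*Proof.* Choose sections $s_0,s_1$ of $L$ whose zero curves are smooth and transverse. For (a) and (b) we use the smooth member
$$V_r=\{(y,[u:v]) : u^rs_0(y)+v^rs_1(y)=0\},$$
with its projection $f_r\colon V_r\to\mathbb P^1$. Thus $V_1$ is the blow-up of $Y$ at the $L^2$ common zeros of $s_0$ and $s_1$, and the exceptional spheres are sections of $f_1$. The map $f_r$ is the pullback of $f_1$ under $z\mapsto z^r$.

The points $0$ and $\infty$ are regular values of $f_1$. Choose a closed disc $D\subset\mathbb P^1\setminus\{0,\infty\}$ with all critical values in its interior, and put $A=f_1^{-1}(D)$. Over the complementary disc, $f_1$ is a trivial bundle with fibre $\Sigma$ of genus $g$. Pulling back gives
$$V_r=(\Sigma\times B)\cup A_1\cup\dots\cup A_r .$$
Here $B$ is a sphere with $r$ holes, and the $A_\ell$ are copies of $A$ attached over its boundary circles.

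(a) The decomposition gives $e(V_r)=re(V_1)+4(r-1)(g-1)$. Novikov additivity gives $\tau(V_r)=r\tau(V_1)$. The formulas follow.

(b) Suppose that a connected surface in a simply connected 4-manifold is met by a map of $S^2$ transversally in exactly one point. Then the surface is homologically essential. Its complement is simply connected, because the meridian normally generates the fundamental group of the complement and bounds a disc there. Applied to a fibre and a section of $f_1$, this shows that $A$ is simply connected.

Take simple closed curves $\gamma,\delta\subset\Sigma$ crossing once. Let $C\subset B$ be a circle parallel to the first boundary circle. Let $\alpha\subset B$ be an arc from the first boundary circle to the second, crossing $C$ once. The torus $T=\gamma\times C$ has square zero and meets the annulus $\delta\times\alpha$ transversally once. Cap off the annulus by null-homotopies in $A_1$ and $A_2$. The resulting sphere meets $T$ once, so the previous paragraph applies to $T$.

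(c) The blow-up $V_1$ of $Y$ is ACD. For $r\geq2$, the divisor $V_r$ is linearly equivalent to $V_{r-1}+(Y\times\{\mathrm{pt}\})$. By Bertini's theorem, general choices of these three surfaces have normal crossings. The last two meet in a smooth curve of $|L|$, which meets $V_r$ in $L^2$ points. By (E),
$$V_r\#P\cong V_{r-1}\#Y\#2gP\#(2g+L^2-1)Q .$$
Since $g\ge1$, there is one copy of $P$ for $V_{r-1}$ and one for $Y$. The claim follows by induction on $r$. ∎

The surface $\mathbb P^1\times\mathbb P^1$ is ACD, since $(S^2\times S^2)\#P\cong2P\#Q$. In each of Steps 1 and 2 below we start from this surface and apply the construction twice. All the resulting hypersurfaces are therefore simply connected and ACD.

## 4. Proof of the theorem

### Step 1. The Einstein manifolds

Let the group $G\cong\mathbb Z/d$ of $d$-th roots of unity act on $(\mathbb P^1)^3$ by $[x_0:x_1]\mapsto[x_0:\zeta x_1]$ on all three factors simultaneously. The action is free away from the eight points of $\{0,\infty\}^3$.

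The invariant monomials $x_\lambda^dy_\mu^dz_\nu^d$, with $\lambda,\mu,\nu\in\{0,1\}$, have no common zero. A general linear combination of them therefore defines a smooth invariant surface
$$Y=V_d\big(\mathbb P^1\times\mathbb P^1,\mathcal O(d,d)\big)$$
that misses the eight points. So $G$ acts freely on $Y$. Put $H=\mathcal O(1,1,1)|_Y$. Using Lemma (a) with $g=(d-1)^2$ for the last equality, we have
$$H^2=6d,\qquad K_Y=(d-2)H,\qquad \chi_h(Y)=d(d^2-3d+3).$$

The action is linear, so $H$ descends to an ample bundle $H_0$ on $Y/G$. For large $n$ the bundle $nH_0$ is very ample. Three general sections $\sigma_0,\sigma_1,\sigma_2$ of it have no common zero, and they define a smooth surface
$$Z=\{u^2\sigma_0+uv\,\sigma_1+v^2\sigma_2=0\}\subset (Y/G)\times\mathbb P^1 .$$
Its preimage in $Y\times\mathbb P^1$ is a surface $V_2(Y,nH)$. This preimage is simply connected, so it is $\widetilde Z$. Hence $\pi_1(Z)=\mathbb Z/d$ and $\widetilde Z$ is ACD.

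The projection $Z\to Y/G$ is finite of degree two, and $K_Z$ is the pullback of $(n+d-2)H_0$. So $K_Z$ is ample, and $Z$ is Einstein by (A). If $n+d$ is odd, then $w_2(\widetilde Z)$ is the pullback of $\mathcal O(1,1,1)$ modulo 2. This is nonzero by (1), applied twice, so $\widetilde Z$ is then non-spin.

The formula for $K_Z$ and Lemma (a) give
$$c(Z)=12(n+d-2)^2,\qquad \chi_h(Z)=p(n):=3n(n+d-2)+2(d^2-3d+3).\tag{2}$$
Thus $c(Z)/\chi_h(Z)\to4$ as $n\to\infty$. For large $n$ we therefore have $\tau(Z)=c(Z)-8\chi_h(Z)<0$ and $b^+(Z)=2\chi_h(Z)-1>1$.

### Step 2. Simply connected surfaces with the same $\chi_h$

Fix $m=p(d+1)=8d^2-3d+3$, and note that $m>8$. Let
$$E=V_m\big(\mathbb P^1\times\mathbb P^1,\mathcal O(2,2)\big)\subset(\mathbb P^1)^3,\qquad L=\mathcal O(2,2,1)|_E .$$
Then $\chi_h(E)=m$, $c(E)=0$ and $K_E=\mathcal O(0,0,m-2)|_E$. Since $E$ has tridegree $(2,2,m)$, we find $L^2=8m+16$ and $K_E\cdot L=8m-16$. So the smooth curves of $|L|$ have $g-1=8m$.

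For $r\ge3$ put $X=V_r(E,L)$. Its canonical bundle $\mathcal O(2,2,m-1,r-2)|_X$ is ample. Lemma (a) gives
$$\chi_h(X)=m+9m(r-1),\qquad c(X)=(56m-16)r-64m .\tag{3}$$
As $r\to\infty$,
$$\frac{c(X)}{\chi_h(X)}\to\frac{56m-16}{9m}=6+\frac{2(m-8)}{9m}>6 .$$

Now take
$$n=d+1+18mi$$
with $i$ large. Then $n+d$ is odd. Since $p$ has integer coefficients,
$$p(n)\equiv p(d+1)=m\pmod{9m}.$$
By (2) and (3), there is an integer $r$ with $\chi_h(X)=\chi_h(Z)$, and $r\to\infty$ as $i\to\infty$. Comparing the two limiting ratios gives $c(X)>\frac32c(Z)$ for all large $i$. Equivalently,
$$k:=c(X)-c(Z)>\tfrac13c(X)>0.\tag{4}$$

Different large values of $i$ give surfaces $Z$ with different Euler characteristics. These are our $Z_i$. From now on we fix such an $i$ and omit it from the notation.

### Step 3. The manifolds $M_j$

Let $T\subset X$ be the torus from Lemma (b). Let $X_j$ be the result of knot surgery along $T$ with the $(2,2j+1)$ torus knot, whose Alexander polynomial is $\pm\sum_{|\ell|\le j}(-t)^\ell$. By (C) and (F), $X_j$ has the $4j+2$ basic classes
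$$\pm K_X+2\ell[T],\qquad |\ell|\le j.$$
These are distinct, so no terms cancel, because $[T]\ne0$ and $K_X^2>0=[T]^2$.

Let $\Lambda$ be the lens space $L(d,1)$ with an open ball removed, and let $S=\partial(\Lambda\times D^2)$ be the spun lens space. The cover $\widetilde\Lambda$ is $S^3$ with $d$ open balls removed. So $\widetilde\Lambda\times D^2$ is a boundary connected sum of $d-1$ copies of $S^2\times D^3$. It follows that
$$\pi_1(S)=\mathbb Z/d,\qquad \widetilde S\cong(d-1)(S^2\times S^2).$$
In particular $e(S)=2$, so $S$ is a rational homology sphere. Define
$$M_j=X_j\#S\#kQ .$$
Then $\pi_1(M_j)=\mathbb Z/d$, $\chi_h(M_j)=\chi_h(Z)$ and $c(M_j)=c(Z)$. Hence $M_j$ and $Z$ have the same $b^\pm$, and so do their universal covers.

### Step 4. Verification

*Assertion 2.* The surface $Z$ is Einstein by Step 1. By (C), $X_j\#S$ has a basic class, and $c(X_j\#S)=c(X)$. By (4) and (D), $M_j$ admits no Einstein metric.

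*Assertion 3.* We have
$$
\begin{aligned}
\widetilde M_j&\cong dX_j\#(d-1)(S^2\times S^2)\#dkQ\\
&\cong dX\#(d-1)(S^2\times S^2)\#dkQ\\
&\cong dX\#(d-1)P\#(dk+d-1)Q .
\end{aligned}
$$
The second line applies (F) to each copy of $X_j$ in turn, which is possible because $d\ge2$. The third line uses $(S^2\times S^2)\#Q\cong P\#2Q$ and $k\geq1$.

Since $X$ is ACD, $X\#P$ is a sum of copies of $P$ and $Q$, and it again contains a copy of $P$. So the $d$ copies of $X$ dissolve one after another. The result is $aP\#bQ$, with $a=b^+(\widetilde Z)$ and $b=b^-(\widetilde Z)$ by Step 3.

*Assertion 4.* Here $a,b>1$. The surface $\widetilde Z$ has ample canonical bundle, so it has a basic class. The manifold $aP\#bQ$ has a metric of positive scalar curvature, so it has no basic class in either orientation. Hence $\widetilde Z\not\cong\widetilde M_j$. Since $\widetilde Z$ is ACD,
$$\widetilde Z\#P\cong(a+1)P\#bQ\cong\widetilde M_j\#P .$$

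*Assertion 1.* Both $Z$ and $M_j$ have non-spin universal covers. This forces their intersection forms to be odd. Indeed, $w_2$ is nonzero on some integral homology class of the universal cover. It is then nonzero on the image of that class in the base, and this image has odd square by Wu's formula.

The two forms are also indefinite with the same $b^\pm$, so they are isometric. By (B), $M_j$ is homeomorphic to $Z$. By assertion 2, it is not diffeomorphic to $Z$.

Finally, by (C), the number of basic classes of $M_j$ is finite and at least $4j+2$. Pass to a subsequence on which this number is strictly increasing. The common signature is nonzero, so any diffeomorphism between two of the $M_j$ would preserve orientation, and hence this number. The manifolds in the subsequence are therefore pairwise non-diffeomorphic. ∎
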